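\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{On large volume limits and Clifford double mirrors}
\author{Claude}
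\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weakly coupled Calabi-Yau Landau-Ginzburg phase with compact critical locus and maximally unipotent monodromy is of Clifford type. In particular, the decompositions of Borisov and Li account for all large volume phases of a reflexive Gorenstein cone. We also prove that double mirrors given by central phases have canonical, respectively semi-log canonical, singularities for exactly the same potentials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}\label{intro}
The K\"ahler moduli space of a Calabi-Yau superconformal field theory can have several boundary points with maximally unipotent monodromy. One expects each of them to be the large volume limit of a Calabi-Yau variety, possibly a noncommutative one, see for example \cite{HKM}. Varieties that arise in this way from one theory are called double mirrors.

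\medskip
The main source of boundary points is the phases of gauged linear sigma models. A weakly coupled phase is a smooth Deligne-Mumford stack $Y$ with a $\Cc^*$ action, a potential $W$ of weight one and a volume form $\Omega$ of some weight $k$. Its Calabi-Yau dimension is $n=\dim Y-2k$. Two mechanisms are known to produce a variety from these data. Variables in which $W$ is linear cut out a complete intersection. Variables in which $W$ is quadratic give a sheaf of Clifford algebras, whose center defines a double cover \cite{Kuz,CDHPS}.

\medskip
Borisov and Li \cite{BL} combined the two mechanisms in the toric setting. There a phase is a regular simplicial fan $\Sigma$ in a reflexive Gorenstein cone $K^\vee$, and the degree element $\deg^\vee$ is a positive combination of the ray generators of one cone of $\Sigma$. They considered the combinations
\begin{equation}\label{dec}
\deg^\vee=\frac12(s_1+\cdots+s_{2r})+t_1+\cdots+t_{k-r}
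\end{equation}
and attached noncommutative varieties to them. Under a centrality and a flatness assumption these varieties are derived equivalent to each other \cite{BL,Li}. Three questions arise from their work.

\begin{itemize}
\item Do other coefficients, or models that are not toric, give large volume limits of a new kind? See \cite[Remark 7.1]{BL}.
\item Is there a Calabi-Yau variety when the two assumptions fail? See \cite[Section 9.6]{BL}.
\item Double mirrors should have the same complex moduli. Does this remain true for special potentials, where the varieties become singular?
\end{itemize}

The first result of the paper says that there is no third mechanism. It applies to any gauge group and to any potential with compact critical locus. The terms are defined in Sections \ref{review} and \ref{limits}.

\begin{theorem}{\bf (= Theorem \ref{main})}
Suppose that $\Crit(W)$ is compact and nonempty. Then $\dim\Crit(W)\leq n$, and equality holds if and only if the monodromy is maximally unipotent. Every component of dimension $n$ is a normal complete intersection in the fixed locus of $\Cc^*$. Along it, the normal coordinates have weights $0$, $1$ and $\frac12$, apart from pairs on which $W$ is nondegenerate. The double cover defined by the quadratic part of $W$ has canonical singularities and trivial canonical class.
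\end{theorem}

For toric models this becomes a classification.

\begin{theorem}{\bf (= Theorem \ref{toric})}
Consider a reflexive Gorenstein cone and a general potential that has a critical point. The phase $\Sigma$ is maximally unipotent if and only if $\deg^\vee$ has the form \eqref{dec} with respect to a cone of $\Sigma$. All the resulting double covers are Calabi-Yau with canonical singularities, and their transcendental Hodge structures are isomorphic. No centrality or flatness is needed.
\end{theorem}

The last result concerns arbitrary potentials.

\begin{theorem}{\bf (= Theorem \ref{moduli})}
Let $X$ and $X'$ be the double mirrors given by two central Clifford phases of one theory, toric or not. Then $X$ is semi-log canonical of dimension $n$ if and only if $X'$ is. The same holds for canonical singularities, and in that case the transcendental Hodge structures of $X$ and $X'$ are isomorphic.
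\end{theorem}

For instance, $k$ quadrics in $\Cc\Pp^{2k-1}$ define a semi-log canonical complete intersection exactly when their discriminant hypersurface in $\Cc\Pp^{k-1}$ has log canonical threshold at least $\frac12$.

\begin{remark}
We do not treat strongly coupled phases, such as the Pfaffian one, or boundary points of the K\"ahler moduli space that are not limits of phases. We also prove no new derived equivalences. The categories of different toric phases are equivalent by \cite{BFK}, see \cite[Theorem 3.2]{BL}.
\end{remark}

Our method is to view $\Omega$ as a section of the Hodge module of vanishing cycles of $W$. It rests on Saito's description of the minimal exponent \cite{Sa16}. The idea of exploiting a cyclic lowest Hodge piece is due to Schnell and Yang \cite{SY}, and Park \cite{Park} used it for projective hypersurfaces. Lemma \ref{monomial} is a variant of \cite[Corollary D]{MP}. When there are no quadratic variables, the log canonical case of Proposition \ref{inversion} is essentially contained in \cite{CDMO}. A categorical counterpart of the bound on $\dim\Crit(W)$ is the nonnegativity of Calabi-Yau dimension proved in \cite{Tr}.

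\medskip
The paper is organized as follows. In Section \ref{review} we set up the models and list the facts on Hodge modules that we use. In Section \ref{philosophy} we introduce two conditions on $\Omega$, show that they do not depend on the phase, and derive them from compactness. In Section \ref{covers} we translate them into statements about double covers.

\medskip
In Section \ref{limits} we describe the large volume limits. In Section \ref{singular} we compare singularities and periods of double mirrors. Section \ref{combinatorics} treats reflexive Gorenstein cones, Section \ref{examples} contains examples, and Section \ref{remarks} lists open questions.

\section{Review of Landau-Ginzburg models, Clifford covers and minimal exponents.}\label{review}
In this section we fix the notation. Local statements about a stack refer to its \'etale charts.

\subsection{Landau-Ginzburg models.}
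Let $\hat G$ be a complex linear algebraic group and let $G$ be the kernel of a surjective character $\chi:\hat G\to\Cc^*$. Let $\hat G$ act on a smooth quasi-projective variety $U$. We assume that $Y=[U/G]$ is a connected separated Deligne-Mumford stack of dimension $d$, with trivial generic stabilizer and quasi-projective coarse space. The group $\Cc^*=\hat G/G$ acts on $Y$, and we denote the corresponding vector field by $E$.

\begin{definition}
A \emph{model} is such a stack $Y$, together with a nonzero function $W$ of weight $1$ and a nowhere vanishing $d$-form $\Omega$ of weight $k\geq 1$. We put $n=d-2k$. The model is \emph{compact} if $\Crit(W)$ is proper and nonempty.
\end{definition}

The weight $k$ is an integer. Since $E(W)=W$, the potential vanishes on $\Crit(W)$.

\begin{definition}
Let $A$ be a normal affine variety with a $\Cc^*$ action that contracts it to a point. Two models $Y$ and $Y'$ are \emph{phases of one theory} if their coarse spaces admit equivariant projective birational morphisms to $A$, and the potentials and the volume forms agree over a dense open subset of $A$.
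\end{definition}

\subsection{Clifford covers.}\label{cliff}
Suppose that $u\in U$ lies over a zero of $E$. The stabilizer $\hat G_u$ maps onto $\Cc^*$ with finite kernel, so its identity component is a one-dimensional torus. Hence there are local coordinates on $Y$ in which $E=\sum q_ix_i\partial_{x_i}$ with $q_i\in\Qq$. We call $q_i$ the weight of $x_i$.

\medskip
It follows that each connected component $B$ of the zero locus of $E$ is smooth, and that there is a decomposition by weights
$$
T_Y|_B=\bigoplus_qT_q,\qquad T_0=T_B,\qquad \sum_q q\rk T_q=k.
$$
The restriction of $dW$ to $B$ is a section $f$ of $T_1^\vee$. Its zero scheme is $S=B\cap\Crit(W)$. Along $S$ the Hessian of $W$ is well defined, and it pairs $T_q$ with $T_{1-q}$. The pairing between $T_0$ and $T_1$ is $df$.

\begin{definition}
We call $B$ \emph{balanced} if $\rk T_q=\rk T_{1-q}$ for all $q\neq 0,1$. We call it \emph{Clifford} if $T_q=0$ for all $q\neq 0,\frac12,1$. We call it \emph{central} if every point of $Y$ has a limit in $B$ as $t\in\Cc^*$ tends to $0$.
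\end{definition}

Let $B$ be balanced and put $T'=\bigoplus_{q\neq0,1}T_q$. Then
\begin{equation}\label{count}
2k=2\rk T_1+\rk T',\qquad \dim B-\rk T_1=n,
\end{equation}
so every component of $S$ has dimension at least $n$. Let $\Lambda$ be the dual of $\det T'|_S$, and let $h\in H^0(S,\Lambda^{2})$ be the determinant of the Hessian on $T'$.

\begin{definition}
The \emph{Clifford cover} of $B$ is the double cover $X=\{y^2=h\}$ of $S$ inside the total space of $\Lambda$.
\end{definition}

When $T'=0$, the cover consists of two copies of $S$. When $T'=T_{1/2}$, it is the discriminant cover that underlies the even Clifford algebra of the quadratic form on $T_{1/2}$.

\medskip
Suppose that $\dim S=n$. Then $S$ and $X$ are local complete intersections, and adjunction gives $\omega_S\otimes\Lambda=\omega_Y|_S$. Thus $\omega_X$ is trivial, with the generator
$$
\eta=\Omega/y.
$$
We say that \emph{$X$ is canonical} if it is nonempty and reduced, has pure dimension $n$, and $\eta$ has no poles on any resolution of $X$. We say that \emph{$X$ is semi-log canonical} if the same holds with simple poles allowed. For reduced Gorenstein schemes these are the usual notions. In particular, a canonical $X$ is normal. If $X$ is proper and canonical, its \emph{transcendental Hodge structure} $T(X)$ is the smallest rational Hodge substructure of $H^n(\tilde X)$ whose complexification contains $\eta$. Here $\tilde X$ is a resolution of the coarse space.

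\subsection{Minimal exponents.}
Consider the $\mathcal D$-module of the graph of $W$,
$$
\Gg=\bigoplus_{j\geq0}\Oo_Y\,\partial_t^j\delta,\qquad t\delta=W\delta,\qquad \partial_{x_i}\delta=-\frac{\partial W}{\partial x_i}\,\partial_t\delta .
$$
Its Hodge filtration $F_p\Gg$ is the sum of the terms with $j\leq p$. Let $V^\gamma\Gg$ be the Kashiwara-Malgrange filtration. Its terms are $\mathcal D_Y$-modules, and $\nu=\partial_tt-\gamma$ is nilpotent on $\Gr_V^\gamma\Gg$. For $\gamma<1$ the latter is an eigenspace of the mixed Hodge module of vanishing cycles, up to a shift of $F$. We write
$$
\Phi=\Gr_V^0\Gg
$$
for the unipotent part, $\Phi_{\leq i}$ for its submodule of weights at most $d+i$, and $\Phi_i=\Phi_{\leq i}/\Phi_{\leq i-1}$.

\medskip
Let $\alpha$ be the minimal exponent of $W$. It is the minimum of the local minimal exponents, and it is finite if and only if $W$ has a critical point. We use the following results.

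\begin{itemize}
\item[(H1)] For $\gamma\leq1$ and $j\geq0$ one has $\partial_t^j\delta\in V^\gamma\Gg$ if and only if $\gamma+j\leq\alpha$. Moreover $\alpha>0$. See \cite[Sections 1.2--1.3]{Sa16}.

\item[(H2)] Let $\Mm$ be a mixed Hodge module with $F_{p-1}\Mm=0$. Let $\pi$ be a morphism to an affine variety that is projective on the support of $\Mm$. Then $H^0(\omega_Y\otimes F_p\Mm)$ maps isomorphically onto the sections of the corresponding step of the Hodge filtration of $H^0\pi_*\Mm$. The part of $H^0\pi_*\Mm$ of weights at most $w$ comes from the part of $\Mm$ of weights at most $w$. See \cite{Sa88,Sa90}.

\item[(H3)] Projective direct images commute with the filtration $V$, and with vanishing cycles as mixed Hodge modules. The unipotent vanishing cycles of a pure Hodge module of weight $d$ have as their weight filtration the monodromy filtration of $\nu$ centered at $d$. See \cite[3.3.17, 5.3.1]{Sa88} and \cite[2.14]{Sa90}.

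\item[(H4)] Let $\rho$ be a projective morphism from a smooth $n$-dimensional variety $\tilde C$. Let $\tilde C^\circ$ be the complement of a simple normal crossing divisor $D$. The lowest Hodge step of $H^0\rho_*\Qq_{\tilde C^\circ}[n]$ is $\rho_*\omega_{\tilde C}(D)$, and that of $H^0\rho_*\Qq_{\tilde C}[n]$ is $\rho_*\omega_{\tilde C}$. The latter belongs to the summand with strict support $\rho(\tilde C)$. See \cite{Sa90,Sa91}.
\end{itemize}

These results apply to the stack $Y$ through its coarse space. Indeed, $Y$ is locally the quotient of a chart by a finite group. The direct image to the coarse space is the invariant part of a finite direct image, so it is exact and respects all the filtrations.

\section{The underlying philosophy: the volume form as a vanishing cycle.}\label{philosophy}
The periods of a model are the integrals of $e^{-W}\Omega$. Formally, integration over $T_1$ restricts such an integral to $S$, and Gaussian integration over $T'$ divides by $\sqrt h$. The result is a period of $\eta$. This suggests that $\eta$ is a piece of an object that exists in every phase. In this section we define that object.

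\medskip
Put $\xi=\Omega\otimes\partial_t^k\delta$. We often suppress the twist by $\omega_Y$.

\begin{definition}
A model is \emph{log canonical} if $\xi\in V^0\Gg$, that is, if $\alpha\geq k$. In that case $\bar\xi$ denotes the class of $\xi$ in $\Phi$. The model is \emph{canonical} if in addition $\bar\xi\in\Phi_{\leq0}$.
\end{definition}

For a log canonical model, (H1) shows that $\bar\xi\neq0$ exactly when $\alpha=k$, and that
\begin{equation}\label{lowest}
F_{k-1}\Phi=0,\qquad F_k\Phi=\Oo_Y\,\bar\xi .
\end{equation}
For $i>0$ the isomorphism $\nu^i:\Phi_i\to\Phi_{-i}$ maps $F_{k-i}$ onto $F_k$. Therefore
\begin{equation}\label{noneg}
F_k\Phi_{\leq-1}=0 .
\end{equation}

\begin{theorem}\label{euler}
A compact model is canonical, and $\bar\xi\neq0$.
\end{theorem}

\begin{proof}
Choose an integer $p\geq\alpha$ and put $\Mm=\Gr_V^{\alpha-p}\Gg$. By (H1), the class $u$ of $\partial_t^p\delta$ is a nonzero section of $F_p\Mm$, and $F_{p-1}\Mm=0$. The support of $\Mm$ is projective. By (H2), the section $\Omega\otimes u$ has a nonzero class $[u]$ in the degree zero de Rham cohomology $H^0(Y,\Mm)$.

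\medskip
In $\Gg$ we have
$$
E\,\partial_t^p\delta=-W\partial_t^{p+1}\delta=-(\partial_tt+p)\,\partial_t^p\delta,
$$
so that $Eu=-(\alpha+\nu)u$. We also have $d\,\iota_E\Omega=k\Omega$. Hence the de Rham differential of the global section $\iota_E\Omega\otimes u$ equals $\Omega\otimes(k-\alpha-\nu)u$, and
$$
\nu[u]=(k-\alpha)[u].
$$
Since $\nu$ is nilpotent, we get $\alpha=k$ and $\nu[u]=0$. Taking $p=k$, we see that $\bar\xi\neq0$ and that $\nu$ kills $[\bar\xi]\in H^0(Y,\Phi)$.

\medskip
Embed the coarse space of $Y$ as a dense open subset of a variety $\hat Y$ such that $W$ extends to a projective morphism $\hat Y\to\Cc$. As $\Crit(W)$ is proper, $\Phi$ is a direct summand of the vanishing cycles of $\IC_{\hat Y}$. By (H3), the weight filtration on $H^0(Y,\Phi)$ is the monodromy filtration centered at $d$. Thus $[\bar\xi]$ has weight at most $d$, and it maps to zero in $H^0(Y,\Phi/\Phi_{\leq0})$, whose weights exceed $d$. Now (H2) for $\Phi/\Phi_{\leq0}$ shows that $\bar\xi\in\Phi_{\leq0}$.
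\end{proof}

Next we change the phase. Let $\pi:Y\to A$ be projective and birational, with $A$ normal and affine and $W$ a function on $A$. By (H4), any $d$-form $\theta$ on $Y$ is a section of the right $\mathcal D$-module of $\IC_A$. Hence $\theta\otimes\partial_t^k\delta$ also defines a section of the graph module $\Gg_A$ of $\IC_A$. By (H3),
\begin{equation}\label{push}
\theta\otimes\partial_t^k\delta\in V^\gamma\Gg\quad\Longrightarrow\quad\theta\otimes\partial_t^k\delta\in V^\gamma\Gg_A .
\end{equation}
This implication uses no group action, and we will also apply it with $A$ smooth.

\begin{proposition}\label{phase}
Let $Y$ and $Y'$ be phases of one theory. If $Y$ is log canonical, then so is $Y'$, and $\bar\xi\neq0$ if and only if $\bar\xi'\neq0$. If $Y$ is canonical, then so is $Y'$.
\end{proposition}

\begin{proof}
A section of $\IC_A$ is determined by its restriction to a dense open set. So $\xi$ and $\xi'$ give the same section $\xi_A$ of $\Gg_A$, and it is enough to express the three properties in terms of $\xi_A$.

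\medskip
If $\alpha>k$, then $\xi_A\in V^{>0}\Gg_A$ by \eqref{push}. Suppose that $\gamma=\alpha-k\leq0$. Then $\xi_A\in V^\gamma\Gg_A$. By (H1), the class of $\xi$ is a nonzero section of the lowest Hodge step of $\Gr_V^\gamma\Gg$. By (H2) and (H3), the class of $\xi_A$ in $\Gr^\gamma_V\Gg_A$ is nonzero. Thus $Y$ is log canonical if and only if $\xi_A\in V^0\Gg_A$, and then $\bar\xi$ vanishes if and only if $\bar\xi_A$ does.

\medskip
Finally, $\bar\xi_A$ has weight at most $d$ if and only if it maps to zero in $H^0\pi_*(\Phi/\Phi_{\leq0})$. By (H2) this means that $\bar\xi\in\Phi_{\leq0}$.
\end{proof}

\section{Calabi-Yau covers of the critical locus.}\label{covers}
We now identify $\bar\xi$ with $\eta$ along the largest components of the critical locus. Throughout this section the model is log canonical. In particular $\alpha\geq1$, so the divisor $\{W=0\}$ is reduced.

\begin{lemma}\label{dimension}
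Every irreducible component $C$ of $\Crit(W)$ has dimension at most $n$. If $\dim C=n$, then $W$ is Morse-Bott along a dense open subset $C^\circ$ of $C$.
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $C$. Restrict $W$ to a transversal slice at a general point of $C$. This preserves the local minimal exponent \cite[Corollary 3]{Sa16} and gives an isolated singularity. By the splitting lemma it has the form $x_1^2+\cdots+x_s^2+g$, where $g$ depends on the other $c-s$ variables and vanishes to order at least $3$. The Thom-Sebastiani formula and the multiplicity bound \cite[Theorem E(3)]{MP} give
$$
k\leq\alpha\leq\frac s2+\frac{c-s}3\leq\frac c2 .
$$
Thus $c\geq2k$, and equality forces $s=c$.
\end{proof}

Let $\dim C=n$. Near a point of $C^\circ$ choose coordinates $(z,x)$ with $W=x_1^2+\cdots+x_{2k}^2$, and write $\Omega=g(z,x)\,dz\wedge dx$. Another choice of such coordinates changes the normal volume element $dx$ along $C^\circ$ by a sign. These signs define a rank one local system $\LL$ and an \'etale double cover $\tilde C^\circ\to C^\circ$. The forms $g(z,0)\,dz$ glue to a nowhere vanishing anti-invariant $n$-form $\eta_C$ on $\tilde C^\circ$.

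\medskip
In these coordinates $\Phi$ is the external product of the structure sheaf in $z$ and the delta module at $x=0$. The class of $dx\otimes\partial_t^k\delta$ generates the second factor and is killed by the $\partial_{z_i}$. So near $C^\circ$ the module $\Phi$ is the direct image of $\LL(-k)$, it is pure of weight $d$, and $\bar\xi$ is a constant multiple of $\eta_C$. We will ignore nonzero constants of this kind.

\begin{proposition}\label{poles}
The form $\eta_C$ has at most simple poles on any smooth model of $\tilde C^\circ$ that is proper over $C$. If the model $Y$ is canonical, then it has no poles.
\end{proposition}

\begin{proof}
Work on a chart. We may take a smooth model $\rho:\tilde C\to C$ that is projective over $C$ and contains $\tilde C^\circ$ as the complement of a simple normal crossing divisor. Let $j$ be the inclusion of the complement of $\Crit(W)\setminus C^\circ$. The module $H^0j_*j^*\Phi$ is the anti-invariant part of $H^0\rho_*\Qq_{\tilde C^\circ}[n](-k)$. The morphism $\Phi\to H^0j_*j^*\Phi$ respects the Hodge filtration, so it sends $\bar\xi$ to the lowest Hodge step. The first claim follows from (H4).

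\medskip
If $\bar\xi\in\Phi_{\leq0}$, we can project it to $\Phi_0$ and then to the summand with strict support $C$. That summand is $\IC_C(\LL)(-k)$, which is a direct summand of $H^0\rho_*\Qq_{\tilde C}[n](-k)$. Now (H4) gives the second claim.
\end{proof}

\begin{corollary}\label{adjunction}
Let $B$ be balanced with $S\neq\emptyset$. Then $X$ is semi-log canonical. If the model is canonical, then $X$ is canonical, $S$ is normal, and for $q\neq0,\frac12,1$ the pairing between $T_q$ and $T_{1-q}$ is perfect at every point of $S$.
\end{corollary}

\begin{proof}
By \eqref{count} and Lemma \ref{dimension}, every component $C$ of $S$ is an $n$-dimensional component of $\Crit(W)$, and the Hessian has rank $2k$ along $C^\circ$. By \eqref{count} again, $df$ has full rank and $h\neq0$ along $C^\circ$. So $X$ is a generically reduced local complete intersection, and hence it is reduced. Over $C^\circ$ it coincides with $\tilde C^\circ$, and $\eta$ coincides with $\eta_C$. Proposition \ref{poles} gives both statements about $X$.

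\medskip
If $X$ is canonical, then $X$ and its quotient $S$ are normal, and the divisor of $h$ is reduced. For $q\neq0,\frac12,1$ let $h_q$ be the determinant of the pairing between $T_q$ and $T_{1-q}$. Then $h_q^2$ divides $h$, so $h_q$ has no zeros.
\end{proof}

We will need the following partial converse.

\begin{lemma}\label{nearS}
Let $B$ be balanced and let $X$ be canonical. Then in a neighborhood of $S$ the section $\bar\xi$ lies in $\Phi_{\leq0}$ and is supported on $S$. Its image in $\Phi_0$ is the section $\eta$ of the summand $\IC_S(\LL)(-k)$.
\end{lemma}

\begin{proof}
By (H4), $\eta$ is a section of the step $F_k$ of this summand. By \eqref{noneg}, the map $F_k\Phi_{\leq0}\to F_k\Phi_0$ is an isomorphism. So $\eta$ lifts to a section of $F_k\Phi_{\leq0}$ supported on $S$. By \eqref{lowest}, the lift is locally of the form $g\bar\xi$ for a function $g$. It agrees with $\bar\xi$ at the general points of $S$. Hence $g=1$ on $S$, and $g$ is invertible near $S$.
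\end{proof}

\section{Large volume limits.}\label{limits}
The aim of this section is to prove the first main theorem. The \emph{state space} of a compact model is the vanishing cohomology of the inertia stack,
$$
\Hh=H^*(IY,\varphi_W\Qq).
$$
The monodromy around the limit point of the phase is given by tensoring with line bundles $L$ on $Y$. Up to a constant, its logarithm acts on $\Hh$ by the cup product with $c_1(L)$. This motivates the following definition.

\begin{definition}
A compact model is \emph{maximally unipotent} if $c_1(L)^n$ acts nontrivially on $\Hh$ for some line bundle $L$ on $Y$.
\end{definition}

\begin{theorem}\label{main}
A compact model has $\dim\Crit(W)\leq n$, and the following are equivalent.
\begin{enumerate}
\item The model is maximally unipotent.
\item $\dim\Crit(W)=n$.
\item There is a balanced component $B$ with $S\neq\emptyset$.
\end{enumerate}
The $n$-dimensional components of $\Crit(W)$ are exactly the connected components of the loci $S$ in (3). Each such $S$ is normal and is the zero locus of a regular section of $T_1^\vee$. Along $S$ the Hessian is nondegenerate on $\bigoplus_{q\neq0,1/2,1}T_q$. The Clifford cover $X\to S$ is proper, has canonical singularities, and has trivial canonical bundle.
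\end{theorem}

\begin{proof}
The model is canonical by Theorem \ref{euler}. Lemma \ref{dimension} gives the bound on the dimension. Corollary \ref{adjunction} gives the properties of $S$ and $X$, and shows that each connected component of $S$ is an $n$-dimensional component of $\Crit(W)$.

\medskip
$(1)\Rightarrow(2)$. The sheaf $\varphi_W\Qq$ on $IY$ is supported over $\Crit(W)$. Hence $H^*(Y)$ acts on $\Hh$ through $H^*(\Crit(W))$, and $\dim\Crit(W)\geq n$.

\medskip
$(2)\Rightarrow(3)$. Let $C$ be a component of dimension $n$. It is proper and $\Cc^*$-invariant. The form $\eta_C$ is the quotient of $\Omega$ by a square root of the determinant of the normal Hessian. Both have weight $k$, so $|\eta_C|^2$ is a $\Cc^*$-invariant measure on the coarse space of $C$. It has positive density on a dense open set, and its total mass is finite by Proposition \ref{poles}.

\medskip
Suppose that $\Cc^*$ acts nontrivially on the coarse space of $C$. Then a general point has a neighborhood whose translates by the elements $2^j$, $j\in\Zz$, are pairwise disjoint. This contradicts the finiteness of the measure. So $E$ vanishes on $C$, and $C$ lies in some $B$. At a general point of $C$ the kernel of the Hessian is $T_C\subseteq T_0$. Hence $B$ is balanced, and $C$ is a component of $S$.

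\medskip
$(3)\Rightarrow(1)$. For $u\in U$ over $B$, let $\zeta_u$ be the element of the Lie algebra of $\hat G_u$ with $d\chi(\zeta_u)=1$. The element $\exp(2\pi i\zeta_u)$ lies in $G$ and fixes $u$. This defines an embedding of $B$ into a component $Y_1$ of $IY$. Near $B$, the component $Y_1$ is the subspace of the coordinates of integer weight. Put $m=\sum_{q\in\Zz_{>0}}\rk T_q$, so that $\dim Y_1=n+2m$. Let $\varphi$ be the perverse sheaf of vanishing cycles of $W$ on $Y_1$. We will find the required classes in its cohomology.

\medskip
Let $Z$ be a connected component of $S$. In an analytic neighborhood of $Z$ in $Y_1$, let $P$ be the locus where all coordinates of positive weight vanish. It does not depend on the coordinates, because every function of positive weight vanishes on it. In particular $W|_P=0$. The locus $P$ is smooth of codimension $m$. Since $T_q$ and $T_{1-q}$ are perfectly paired for $q\geq2$, the derivatives of $W$ in the directions of weight $q\geq2$ cut out $B$ inside $P$. Therefore $P\cap\Crit(W)=Z$ near $Z$.

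\medskip
The Thom class of $P$ is supported in $\{W=0\}$, so it gives a morphism $\Qq_P[n]\to\varphi$. Restricting to the critical locus we get
$$
a:\Qq_Z[n]\to\varphi .
$$
At a general point of $Z$ the potential is Morse-Bott of rank $2m$ on $Y_1$. In a normal slice, $P$ meets the Lefschetz thimble transversally and only at the origin. So $a$ is an isomorphism there.

\medskip
The sheaf $\varphi$ is Verdier self-dual. The composition of $a$ with its dual is an element of $H_{2n}(Z,\Qq)$, and it is a nonzero multiple of $[Z]$. Thus the cap product with $[Z]$ factors as
$$
H^*(Z)\to H^{*-n}(Y_1,\varphi)\to H_{2n-*}(Z),
$$
where both maps are $H^*(Y)$-linear. If $L$ is the pullback of an ample line bundle on the coarse space of $Y$, then $c_1(L)^n\cap[Z]\neq0$. So $c_1(L)^n$ acts nontrivially on $\Hh$.
\end{proof}

\begin{remark}
The critical locus may have further components on which $\Cc^*$ acts nontrivially, as in the exoflops of \cite{Asp}. The theorem shows that their dimension is less than $n$.
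\end{remark}

\section{Singularities and periods of double mirrors.}\label{singular}
In this section the potential is arbitrary, and the critical locus need not be compact. Corollary \ref{adjunction} passes from the model to its Clifford cover. To compare two double mirrors we need to go in the opposite direction. We begin with a monomial estimate.

\medskip
For $v\in\Zz^d_{\geq0}$ put $|v|=\sum v_i$, and write $v(w)$ for the degree of a monomial $w$ with respect to the weights $v$. The \emph{center} of $v$ is the subspace where all $x_i$ with $v_i>0$ vanish.

\begin{lemma}\label{monomial}
Let $W$ be a general linear combination of monomials $w_1,\ldots,w_s$ on $\Cc^d$. Let $g$ be a monomial and $k$ a positive integer such that
\begin{equation}\label{newton}
|v|+v(g)\geq k\min_iv(w_i)\quad\text{for all } v\in\Zz^d_{\geq0}.
\end{equation}
Then $g\,\partial_t^k\delta\in V^0\Gg$. Moreover, $g\,\partial_t^k\delta\in V^{>0}\Gg$ away from the centers of the nonzero $v$ for which equality holds.
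\end{lemma}

\begin{proof}
Take a smooth projective toric modification on which the ideal $(w_1,\ldots,w_s)$ becomes invertible. By \eqref{push} it suffices to prove the claims for the pullback of $g\,dx$ to this modification. By Bertini's theorem, there are local coordinates on it such that $W=z^aw$. Here the $z_i$ are equations of toric divisors, and $w$ is a unit or a further coordinate. The pullback of $g\,dx$ is $z^\kappa$ times a generator, and \eqref{newton} says that $\kappa_i+1\geq ka_i$.

\medskip
If $a=0$, then $\{W=0\}$ is smooth and the claims follow from (H1). Otherwise we have
$$
z^{\lambda+a}\partial_t^{j+1}\delta\in\mathcal D\cdot z^\lambda\partial_t^j\delta\quad\text{for all }\lambda\geq0,\ j\geq0 .
$$
Indeed, if $w$ is a coordinate, apply $\partial_w$. If $w$ is a unit, absorb it into a coordinate $z_i$ with $a_i>0$ and apply $z_i\partial_{z_i}-\lambda_i$.

\medskip
It follows that $z^\kappa\partial_t^k\delta\in\mathcal D\cdot z^\lambda\partial_t\delta$ for $\lambda=\kappa-(k-1)a$. We have $\lambda_i\geq\max(a_i-1,0)$, so $z^\lambda$ lies in the multiplier ideal of $W^{1-\varepsilon}$. By \cite{BS} this means that $z^\lambda\delta\in V^1\Gg$, and the first claim follows. Where all the inequalities are strict we have $\kappa\geq ka$. There $z^\kappa\partial_t^k\delta\in\mathcal D\cdot\delta\subseteq V^{>0}\Gg$.
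\end{proof}

\begin{proposition}\label{inversion}
Let $B$ be a central Clifford component. If $X$ is semi-log canonical, then the model is log canonical. If $X$ is canonical, then the model is canonical and the support of $\bar\xi$ is $S$.
\end{proposition}

\begin{proof}
The locus where $\xi\notin V^0\Gg$ is closed and $\Cc^*$-invariant, and it lies in $\Crit(W)$. By centrality it is enough to show that it misses $S$. Near a point of $S$ choose coordinates $b$, $p$, $x$ of weights $0$, $1$, $\frac12$. Then
$$
W=\sum_{j=1}^ep_jf_j(b)+Q_b(x_1,\ldots,x_{2r}),\qquad k=e+r,
$$
where $Q_b$ is a quadratic form. Let $\mathfrak a=(f_1,\ldots,f_e)$.

\medskip
Since $X$ is semi-log canonical, so is the pair $(S,\frac12\operatorname{div}h)$. We use inversion of adjunction in the following form \cite[Theorem 4.10]{dFD}, see also \cite{Ish}. Let $S$ be a reduced local complete intersection of codimension $e$ in a smooth variety $B$, with ideal $\mathfrak a$. Let $D$ be an effective $\Qq$-divisor on $B$ that contains no component of $S$. If $(S,D|_S)$ is semi-log canonical, then $(B,\mathfrak a^e\cdot D)$ is log canonical near $S$. In our case,
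\begin{equation}\label{ambient}
\big(B,\ \mathfrak a^e\cdot(\det Q)^{1/2}\big)\ \text{ is log canonical near }S.
\end{equation}

\medskip
Take a log resolution $\tilde B\to B$ of $\mathfrak a$ and of all the ideals of minors of $Q$. Locally on $\tilde B$ the form $Q$ is diagonalizable. Indeed, after division by a generator of its ideal of entries it represents a unit, so one variable splits off. The ideals of minors of the remaining block are again invertible, and we can repeat the step. After linear changes of $p$ and $x$, in \'etale coordinates on $\tilde B\times\Cc^{e+2r}$ we get
$$
W=b^cp_1+\sum_{i=1}^{2r}b^{a_i}x_i^2,\qquad\Omega=(\text{unit})\cdot b^\kappa\,db\wedge dp\wedge dx .
$$
The first term is absent if $e=0$. By \eqref{ambient}, for each coordinate $b_l$ we have
\begin{equation}\label{ineq}
\kappa_l+1\geq e\,c_l+\frac12\sum_ia_{il}.
\end{equation}
In view of \eqref{push}, we have to show that $b^\kappa\partial_t^k\delta\in V^0\Gg$.

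\medskip
If $e>1$, then $\kappa'=\kappa-(e-1)c$ is nonnegative by \eqref{ineq}, and
$$
b^\kappa\partial_t^k\delta=(-\partial_{p_1})^{e-1}\big(b^{\kappa'}\partial_t^{r+1}\delta\big).
$$
The vector $\kappa'$ satisfies \eqref{ineq} with $e=1$. So we may assume that $e\leq1$. Then \eqref{ineq} gives, for every $v$,
$$
|v|+v(b^\kappa)\geq e\,v(b^cp_1)+\frac12\sum_iv(b^{a_i}x_i^2).
$$
The coefficients on the right add up to $k$, so \eqref{newton} holds. The coefficients of $W$ can be made general by rescaling $p_1$ and the $x_i$. Lemma \ref{monomial} now proves the first claim.

\medskip
Suppose that $X$ is canonical. The supports of $\bar\xi$ and of its image in $\Phi/\Phi_{\leq0}$ are closed invariant subsets of $\Crit(W)$, and every orbit in $\Crit(W)$ has a limit in $S$. By Lemma \ref{nearS}, the first support is $S$ and the second is empty.
\end{proof}

\begin{proposition}\label{periods}
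Let $Y$ and $Y'$ be canonical phases of one theory, with balanced components $B$ and $B'$. Suppose that $S$ and $S'$ are nonempty and are the supports of $\bar\xi$ and $\bar\xi'$. Then $T(X)\cong T(X')$.
\end{proposition}

\begin{proof}
We use the notation of Proposition \ref{phase}. Let $\mathbf T$ be the smallest Hodge submodule of the weight $d$ graded piece of $\Gr^0_V\Gg_A$ that contains the class of $\bar\xi_A$. It does not depend on the phase, so it suffices to show that $\mathbf T\cong T(X)(-k)$.

\medskip
Write $\Mm^{(d)}$ for the weight $d$ graded piece of a mixed Hodge module $\Mm$. There are morphisms of polarizable pure Hodge modules
$$
(H^0\pi_*\Phi)^{(d)}\longleftarrow(H^0\pi_*\Phi_{\leq0})^{(d)}\longrightarrow H^0\pi_*\Phi_0 .
$$
By (H2) and \eqref{noneg}, the step $F_k$ of each of them has $H^0(F_k\Phi)$ as its space of sections. Let $\mathbf T_1$ be the smallest Hodge submodule of the middle term that contains $\bar\xi$. The kernel of either morphism on $\mathbf T_1$ has $F_k=0$. By semisimplicity it has a complement in $\mathbf T_1$, and this complement contains $\bar\xi$. So both kernels vanish.

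\medskip
The image of $\mathbf T_1$ on the left is $\mathbf T$. The locus $S$ is proper and lies over the vertex of $A$. By Lemma \ref{nearS}, the image on the right is the Hodge structure generated by $\eta$ in $IH^n(S,\LL)(-k)$. Since $IH^n(S,\LL)$ is a direct summand of $H^n(\tilde X)$, this is $T(X)(-k)$.
\end{proof}

\begin{theorem}\label{moduli}
Let $Y$ and $Y'$ be phases of one theory, with central Clifford components $B$ and $B'$. Then $X$ is semi-log canonical if and only if $X'$ is, and $X$ is canonical if and only if $X'$ is. In the latter case $T(X)\cong T(X')$.

The two implications from $X$ to $X'$ hold more generally for any balanced component $B'$ with $S'\neq\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $X$ is semi-log canonical. By Proposition \ref{inversion} the model $Y$ is log canonical, and $\bar\xi\neq0$ because it equals $\eta$ at the general points of $S$. By Proposition \ref{phase} the model $Y'$ is log canonical and $\bar\xi'\neq0$. So $W$ has a critical point on $Y'$, and if $B'$ is central then $S'\neq\emptyset$. Corollary \ref{adjunction} shows that $X'$ is semi-log canonical. The same three results handle the canonical case. The converse implications follow by symmetry, and the statement on Hodge structures follows from Propositions \ref{inversion} and \ref{periods}.
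\end{proof}

\section{Combinatorics of large volume limits.}\label{combinatorics}
We now specialize to the setting of \cite{BL}. Let $K$ and $K^\vee$ be dual reflexive Gorenstein cones with lattices $M$ and $N$ of rank $d$. Thus there are lattice points $\deg$ and $\deg^\vee$ in their interiors such that $K$ and $K^\vee$ are generated by
$$
K_{(1)}=\{m\in K\cap M\mid\la m,\deg^\vee\ra=1\},\quad K^\vee_{(1)}=\{v\in K^\vee\cap N\mid\la\deg,v\ra=1\}.
$$
Put $k=\la\deg,\deg^\vee\ra$.

\medskip
Let $\Sigma$ be a regular simplicial fan with support $K^\vee$ and ray generators in $K^\vee_{(1)}$, and let $Y_\Sigma$ be its toric stack. The group $\Cc^*$ acts through the cocharacter $\deg^\vee$. A nonzero coefficient function $c:K_{(1)}\to\Cc$ gives a model with
$$
W=\sum_{m\in K_{(1)}}c(m)\,x^m,\qquad\Omega=x^{\deg}\,d\log x .
$$
For fixed $c$, the $Y_\Sigma$ are phases of one theory with $A=\operatorname{Spec}\Cc[K\cap M]$.

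\medskip
Let $\sigma$ be the smallest cone of $\Sigma$ that contains $\deg^\vee$. Write $\deg^\vee=\sum q_iv_i$, where the $v_i$ are the ray generators of $\sigma$. The orbit closure $B$ of $\sigma$ is a component of the zero locus of $E$, and its normal weights are the $q_i$. So $B$ is Clifford exactly when this expression has the form \eqref{dec}. It is central exactly when all maximal cones of $\Sigma$ contain $\sigma$, which is the centrality assumption of \cite{BL}. Every decomposition \eqref{dec} with linearly independent terms in $K^\vee_{(1)}$ occurs for some $\Sigma$. To get one, give the terms height zero and the other points of $K^\vee_{(1)}$ general positive heights.

\begin{lemma}\label{degree}
Let $v\in K^\vee$, and let $a$ be the minimum of $\la m,v\ra$ over $m\in K_{(1)}$. Then $\la\deg,v\ra\geq ka$, with equality only for $v=a\deg^\vee$.
\end{lemma}

\begin{proof}
The vector $v-a\deg^\vee$ is nonnegative on $K_{(1)}$, so it lies in $K^\vee$. Its pairing with the interior point $\deg$ of $K$ is positive unless the vector is zero.
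\end{proof}

\begin{theorem}\label{toric}
Let $c$ be general, and suppose that $W$ has a critical point on some $Y_\Sigma$. Then all the models $Y_\Sigma$ are compact. The model $Y_\Sigma$ is maximally unipotent if and only if every $q_i$ equals $1$ or $\frac12$. In that case $S$ is the union of the $n$-dimensional components of $\Crit(W)$, the cover $X$ is canonical, and $T(X)$ does not depend on $\Sigma$ or on the decomposition.
\end{theorem}

\begin{proof}
Let $O_\tau$ be the torus orbit of a cone $\tau\in\Sigma$. If some $m\in K_{(1)}$ vanishes on $\tau$, then $W|_{O_\tau}$ is a general Laurent polynomial. Its zero locus is smooth, so $O_\tau$ contains no critical points. This covers all the cones in the boundary of $K^\vee$. Hence $\Crit(W)$ lies over the vertex of $A$ and is proper. By Theorem \ref{euler} and Proposition \ref{phase}, we have $\bar\xi\neq0$ for every $\Sigma$, so all the models are compact.

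\medskip
Suppose that $O_\tau$ contains a critical point. Let $u_1,\ldots,u_s$ be the ray generators of $\tau$. Let $I$ be the set of indices $j$ for which some $m\in K_{(1)}$ satisfies $\la m,u_i\ra=\delta_{ij}$ for all $i$. On $O_\tau$, the normal derivatives of $W$ with $j\notin I$ vanish identically. Those with $j\in I$ are general Laurent polynomials with independent coefficients. So $\Crit(W)\cap O_\tau$ has codimension $s+|I|$ in $Y_\Sigma$. Put
$$
v=\sum_{j\in I}u_j+\frac12\sum_{j\notin I}u_j .
$$
For $m\in K_{(1)}$ the integer $\sum_j\la m,u_j\ra$ is positive. If it equals $1$, then its nonzero term has index in $I$. In all cases $\la m,v\ra\geq1$. By Lemma \ref{degree},
$$
s+|I|=2\la\deg,v\ra\geq2k,
$$
and equality forces $v=\deg^\vee$ and $\tau=\sigma$. Thus an $n$-dimensional component of $\Crit(W)$ can exist only if $B$ is Clifford, and it then lies in $S$. By Theorem \ref{main}, this proves that the condition on the $q_i$ is necessary.

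\medskip
For the converse, apply Lemma \ref{monomial} with $g=1$ on the chart of each maximal cone. A weight vector on such a chart is a point $v$ of the cone, and $|v|=\la\deg,v\ra$. By Lemma \ref{degree}, the inequality \eqref{newton} holds, with equality only for multiples of $\deg^\vee$. So $\bar\xi$ is supported in $B$. As $\bar\xi\neq0$, the locus $S$ is nonempty. If $B$ is Clifford, then Theorem \ref{main} shows that the model is maximally unipotent and that $X$ is canonical. The support of $\bar\xi$ is then exactly $S$, so Proposition \ref{periods} gives the last claim.
\end{proof}

For special coefficient functions, Theorem \ref{moduli} takes the following form. It includes the double mirrors of Batyrev and Nill \cite{BN}, because decompositions with $r=0$ always admit central fans \cite[Section 2]{BL}.

\begin{corollary}
The set of coefficient functions $c$ for which the Clifford cover is semi-log canonical is the same for all decompositions \eqref{dec} and all central fans. The same is true of the set of $c$ for which it is canonical.
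\end{corollary}

\section{More examples.}\label{examples}
We spell out the results in a few cases.

\subsection{Intersections of quadrics.}
Let $Q_1,\ldots,Q_k$ be arbitrary quadratic forms on $\Cc^{2k}$, with $k\geq2$, and let $W=\sum p_jQ_j(x)$. The group $G=\Cc^*$ acts with weight $1$ on $x$ and weight $-2$ on $p$. Both phases have a central Clifford component. In the phase $x\neq0$, the locus $S$ is the intersection of the quadrics in $\Cc\Pp^{2k-1}$. In the phase $p\neq0$, it is a $\Zz_2$ gerbe over $\Cc\Pp^{k-1}$, and $h=\det(\sum p_jQ_j)$. A double cover is canonical, respectively semi-log canonical, exactly when the base with half of the branch divisor is klt, respectively log canonical. So Theorem \ref{moduli} gives the following.

\begin{corollary}
The quadrics define a semi-log canonical complete intersection if and only if $h\neq0$ and $(\Cc\Pp^{k-1},\frac12\operatorname{div}h)$ is log canonical. They define a complete intersection with canonical singularities if and only if $h\neq0$ and this pair is klt.
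\end{corollary}

For $k=2$ the first statement says that the base curve of a pencil of quadrics is at worst nodal exactly when its binary quartic is nonzero and has no triple root. This agrees with Segre's classification of pencils.

\subsection{Trilinear forms.}
A tensor in $\Cc^m\otimes\Cc^m\otimes\Cc^m$ defines three intersections of $m$ divisors of type $(1,1)$ in $\Cc\Pp^{m-1}\times\Cc\Pp^{m-1}$, one for each choice of two factors. They come from the three small resolutions of the cone over $(\Cc\Pp^{m-1})^3$ by the total space of $\Oo(-1,-1)^{m}$. By Theorem \ref{moduli}, for every tensor either all three are semi-log canonical complete intersections or none is. The same holds for canonical singularities.

\subsection{An example with a nonabelian group.}
Let $H$ and $H'$ be vector spaces of dimension $m$, and let $0<l<m$ with $lm$ even. The cone of tensors of rank at most $l$ in $H\otimes H'$ has two small resolutions. They are vector bundles over the Grassmannians $G(l,H)$ and $G(l,H')$. Divide everything by $\pm1$, give the fibers weight $\frac12$, and let $W$ be a nonzero quadratic form on $H\otimes H'$.

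\medskip
The zero sections are central Clifford components. Up to a gerbe, the first Clifford cover is the double cover of $G(l,H)$ branched along the subspaces $R$ for which $W$ is degenerate on $R\otimes H'$. The second is defined symmetrically. By Theorem \ref{moduli}, one has canonical singularities if and only if the other does, and then their transcendental Hodge structures are isomorphic.

\subsection{Examples without centrality or flatness.}
Theorem \ref{toric} applies to the examples of \cite[Sections 9.5 and 9.6]{BL}, where the centrality and the flatness assumption fail respectively. Both are maximally unipotent, and their double covers have canonical singularities. By contrast, the second phase of the intersection of two cubics in $\Cc\Pp^5$ has $\deg^\vee=\frac13(v_1+\cdots+v_6)$. It is central, but it is not maximally unipotent.

\section{Concluding remarks and open questions.}\label{remarks}
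The smoothness of $Y$ enters through \eqref{lowest}, which says that the volume form generates the lowest Hodge step of the vanishing cycles. In a strongly coupled phase the quotient is singular, and this statement need not hold for its intersection complex.

\begin{remark}
It would be valuable to find a condition on a strongly coupled phase under which Theorem \ref{main} survives. Some condition is needed. The dual of a K3 linear section of $G(2,6)$ is a Pfaffian cubic fourfold, whose dimension exceeds $n=2$.
\end{remark}

\begin{remark}
We used centrality in Proposition \ref{inversion} to control the model away from $B$. We expect that in the toric case the equivalences of Theorem \ref{moduli} hold without it.
\end{remark}

\begin{remark}
Theorem \ref{moduli} compares periods only when the covers are canonical. In the semi-log canonical case the class $\bar\xi_A$ is still independent of the phase. This suggests that the minimal log canonical centers of two double mirrors are again double mirrors, of smaller dimension.
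\end{remark}

\end{document}
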